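\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pow}{\mathrm{Pow}^*}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\psp}{PSp}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\spl}{SL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\gu}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\pom}{\mathrm{P}\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hx}{\hat{x}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
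\title{The finite simple groups with connected proper power graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite simple groups whose power graph stays connected when the identity is removed. Akbari and Ashrafi conjectured that the only non-abelian examples are alternating groups, and Yang found counterexamples of the form $\pgl_n(q)$. We show that examples occur in every family of classical groups and in type $E_7$, and we list all of them in terms of explicit arithmetic conditions.

The list comes from a local criterion. The graph of a non-abelian simple group is connected if and only if the prime graph is connected and no element of prime order has a centralizer of prime power order. For groups of Lie type with connected prime graph we also describe all connected components.
\end{abstract}

\section{Introduction}

Connectivity is one of the oldest themes in the study of graphs attached to finite groups. The best known example is the \emph{prime graph} of a group $G$, in which two prime divisors $r$ and $s$ of $|G|$ are adjacent if $G$ has an element of order $rs$. Williams~\cite{williams} and Kondrat'ev~\cite{kondratev} determined its components for all finite simple groups. Their work also decides which simple groups have a connected commuting graph, because for groups with trivial center the two graphs are either both connected or both disconnected (see~\cite{mp}). We refer to~\cite{cameron} for a survey of these and related graphs.

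This paper answers the same question for the power graph. The \emph{proper power graph} $\pow(G)$ has the non-identity elements of $G$ as its vertices, and two of them are adjacent if one is a power of the other. Its components agree with those of the proper enhanced power graph, also called the cyclic graph, so our results apply to that graph as well.

Pourgholi, Yousefi-Azari and Ashrafi~\cite[Question 13]{pya} asked whether a non-abelian simple group can have a connected proper power graph at all. Alternating groups were studied by Doostabadi and Farrokhi~\cite{df} and settled by Bubboloni, Iranmanesh and Shaker~\cite{bis}; the first example among them is $\alt(16)$. The latter authors also proposed to determine the components for all simple groups, in analogy with the work of Williams. Akbari and Ashrafi~\cite{aa} conjectured that $\pow(G)$ is disconnected for every non-abelian simple group that is not alternating. Yang~\cite{yang} disproved this by working out the components for the groups $\pgl_n(q)$, which covers the simple groups $\psl_n(q)$ with $\gcd(n,q-1)=1$.

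Our main result is the complete classification. Throughout, $q$ is a power of the prime $p$, signs are identified with $\pm1$, and $\psl^+=\psl$, $\psl^-=\psu$.

\begin{thm}\label{thm:main}
Let $G$ be a non-abelian finite simple group. Then $\pow(G)$ is connected if and only if $G$ is, up to isomorphism, in the following list.
\begin{enumerate}
\item $\alt(n)$, where none of $n$, $n-1$, $n-2$, $n/2$ and $(n-1)/2$ is a prime.
\item $\psl^\eps_n(q)$ with $n$ composite and $n>p$, other than $\psu_4(2)$ and $\psl_{2p-2}(p)$, where
 \begin{enumerate}
 \item $q-\eps$ is not a prime greater than $n$,
 \item if $q-\eps$ divides $n$, then $n-1$ is composite and, in case $n=2k$, the number $(q^k-\eps^k)/(q-\eps)$ is not a power of a prime greater than $n$,
 \item if $(q,\eps)=(2,+)$, then $2^k-1$ is not a prime greater than $n$ for any divisor $k$ of $n$ or of $n-1$.
 \end{enumerate}
\item $\psp_{2m}(q)$, or $\Omega_{2m+1}(q)$ with $q$ odd, where $p<2m$ and
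 \begin{enumerate}
 \item $m$ is not a power of $2$, and $m$ is composite if $q\leq3$,
 \item neither $q^k-1$ nor $q^k+1$ is a prime greater than $2m$ for any divisor $k$ of $m$.
 \end{enumerate}
\item $\pom^\eta_{2m}(q)$ with $m\geq4$ and $p\leq m$, where
 \begin{enumerate}
 \item for $\eta=+$, the number $m$ is composite if $q\in\{2,3,5\}$, and $m-1$ is composite if $q\leq3$,
 \item for $\eta=-$, the number $m$ is not a power of $2$, it is composite if $q=3$, and $m-1$ is not a power of $2$ if $q\leq 3$,
 \item $q^k-\delta$ is not a prime greater than $2m-2$ whenever $\delta=\pm1$ and $\delta^j=\eta$, and either $jk=m$, or $q=2$ and $jk=m-1$,
 \item if $q$ is odd, $\eta=+$ and $m=2k$, then neither $(q^k-1)/2$ nor $(q^k+1)/2$ is a power of a prime greater than $2m$.
 \end{enumerate}
\item $E_7(q)$ with $q\geq4$ and $p\leq11$, where neither $q-1$ nor $q+1$ is a prime greater than $17$.
\end{enumerate}
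\end{thm}

Part 1 is the result of~\cite{bis}. Among the new examples are $\psu_4(8)$, $\psp_6(4)$, $\Omega_7(5)$, $\pom^\pm_{10}(4)$ and $E_7(4)$. The arithmetic conditions do have an effect. For instance, $\psl_{10}(3)$ is missing from the list only because $(3^5-1)/2=11^2$.

All conditions in the list come from two obstructions. We call an element of $G$ \emph{isolated} if it has prime order and its centralizer has prime power order.

\begin{thm}\label{thm:criterion}
Let $G$ be a non-abelian finite simple group. Then $\pow(G)$ is connected if and only if the prime graph of $G$ is connected and $G$ has no isolated element.
\end{thm}

For groups of Lie type we prove a stronger statement, which also applies when isolated elements exist.

\begin{thm}\label{thm:components}
Let $G$ be a finite simple group of Lie type with connected prime graph. Then all non-isolated elements of prime order lie in a single component of $\pow(G)$. The remaining components are the sets $\{y\in G\mid x\in\langle y\rangle\}$, where $x$ is isolated.
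\end{thm}

The prime graph alone cannot give these results, since two commuting elements of the same prime order need not be joined by any path in $\pow(G)$. Like Yang~\cite{yang}, we single out a main component and then connect other elements to it. We build this component from long root subgroups. The main step is to show that it meets every non-trivial maximal torus, including those of prime power order. This gives Theorem~\ref{thm:components}, and it also shortens the search for isolated elements. No computer calculations are used.

\section{Preliminaries}

\subsection{Notation}
We write $H^\#$ for the set of non-identity elements of a group $H$. A \emph{component} is always a connected component of a proper power graph. We put $e:=\gcd(2,q-1)$. For linear and unitary groups we also put
\[
d:=\gcd(n,q-\eps)\qquad\text{and}\qquad b_k:=\frac{q^k-\eps^k}{q-\eps}.
\]
A subspace of an orthogonal space is called non-degenerate if the bilinear form is non-degenerate on it.

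\subsection{Two facts from number theory}
The first fact is an elementary special case of Catalan's equation. The second is Zsigmondy's theorem~\cite{zsigmondy}.

\begin{lem}\label{lem:numbers}
\begin{enumerate}
\item If $2^f\pm1$ is a power of a prime $r\geq5$ and is greater than $1$, then it equals $r$.
\item Let $a$ and $k$ be integers with $|a|\geq2$ and $k\geq3$. Unless $(a,k)$ is $(2,6)$ or $(-2,3)$, there is a prime modulo which $a$ has multiplicative order $k$.
\end{enumerate}
\end{lem}

\subsection{Finite simple groups}\label{sec:simple}
We use the classification of finite simple groups through the following result. Corrected tables can be found in~\cite{km}.

\begin{thm}[Williams~\cite{williams}, Kondrat'ev~\cite{kondratev}]\label{thm:wk}
The sporadic groups and the Tits group have disconnected prime graphs. Up to isomorphism, the simple groups of Lie type with connected prime graph are the following.
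\begin{enumerate}
\item $\psl^\eps_n(q)$ with $n$ composite, other than $\psu_4(2)$, where $n-1$ is composite if $q-\eps$ divides $n$.
\item $\psp_{2m}(q)$, and $\Omega_{2m+1}(q)$ with $q$ odd, subject to 3(a) of Theorem~\ref{thm:main}.
\item $\pom^\eta_{2m}(q)$ with $m\geq4$, subject to 4(a) and 4(b) of Theorem~\ref{thm:main}.
\item $E_7(q)$ with $q\geq4$.
\end{enumerate}
\end{thm}

We call these groups \emph{admissible}. For a classical group, $V$ denotes the natural module and $n$ its dimension. Admissible groups over small fields have large dimension. If $q\leq3$, then $n\geq12$ in the symplectic and orthogonal cases. In the linear and unitary cases, $q=3$ implies $n\geq6$, and $q=2$ implies $n\geq8$.

Write an admissible group as $G=\hG/Z$, where $\hG$ is $\spl^\eps_n(q)$, $\Sp_n(q)$, $\Omega(V)$ or the simply connected group of type $E_7$, and $Z=Z(\hG)$. Let $\bG$ be the corresponding connected algebraic group $\spl_n$, $\Sp_n$, $\mathrm{SO}_n$ or $E_7$, with Frobenius map $F$. Then $\hG=\bG^F$, except for orthogonal groups with $q$ odd, where $\hG$ has index $2$ in $\bG^F$. A \emph{torus} of $G$ is the image $T$ of a group $\hT=\bT^F\cap\hG$, where $\bT$ is an $F$-stable maximal torus of $\bG$.

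We need the following standard facts. See~\cite[Chapters 14, 25 and 26]{mt}, and~\cite{bg} for the tori of classical groups.

\begin{itemize}
\item[(F1)] Every semisimple element of $G$ lies in a torus. A semisimple element of $\hG$ is \emph{regular} if no root takes the value $1$ on it. A regular element commutes with no element of order $p$. The centralizer in $\hG$ of a non-regular semisimple element contains $\spl_2(q^a)$ or $\psl_2(q^a)$ for some $a\geq 1$.

\item[(F2)] In the linear and unitary cases, $\hT=\hG\cap(C_1\times\dots\times C_s)$ for a decomposition $V=V_1\oplus\dots\oplus V_s$, which is orthogonal if $\eps=-$. Here $C_i\leq\gl^\eps(V_i)$ is cyclic of order $q^{n_i}-\eps^{n_i}$, where $n_i=\dim V_i$. It contains the scalars of $\gl^\eps(V_i)$, and $C_i\cap\hG$ has order $b_{n_i}$.

If $n_i=jk$, then $C_i$ lies in a subgroup $\gl_j^{\eps^k}(q^k)$ of $\gl^\eps(V_i)$ and contains its center, which has order $q^k-\eps^k$. For $j\geq2$, the natural $\spl_2(q^k)$ in this subgroup acts as the identity on a summand of $V$ of codimension $2k$.

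\item[(F3)] In the symplectic and orthogonal cases, $\hT=\hG\cap(C_1\times\dots\times C_s)$ for a decomposition $V=V_0\perp V_1\perp\dots\perp V_s$ with $\dim V_0\leq1$. Here $C_i$ is a cyclic group of isometries of $V_i$ of order $q^{m_i}-\delta_i$, where $2m_i=\dim V_i$ and $\delta_i=\pm1$. In the orthogonal case, $V_i$ has type $\delta_i$ and $C_i\cap\hG$ has index $e$ in $C_i$.

If $m_i=jk$, with $j$ odd in case $\delta_i=-$, then $C_i$ lies in a group $\gl_j^{\delta_i}(q^k)$ of isometries of $V_i$ and contains its center, which has order $q^k-\delta_i$. For $j\geq2$, the natural $\spl_2(q^k)$ in this group lies in $\hG$ and fixes pointwise a non-degenerate subspace of $V$ of codimension $4k$.
\end{itemize}

We also use without comment that if $g\in\hG$ has order coprime to $|Z|$, then $C_G(gZ)$ is the image of $C_{\hG}(g)$.

\section{Components of proper power graphs}

Paths in $\pow(G)$ correspond to sequences of elements of prime order in which consecutive terms commute and have different orders, or generate the same subgroup. This is well known; see for example~\cite{df}, and~\cite[Section 3]{bk} for a version concerning induced paths. We need it in the following form.

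\begin{lem}\label{lem:basic}
Let $G$ be a finite group.
\begin{enumerate}
\item If $A\leq G$ is abelian and $|A|$ has two distinct prime divisors, then $A^\#$ lies in one component.
\item If $x$ is isolated of order $r$, then its component is $\{y\in G\mid x\in\langle y\rangle\}$ and consists of $r$-elements.
\item If $\pow(G)$ is connected, then so is the prime graph of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Every non-identity element has a power of prime order. Commuting elements $x,y$ of distinct prime orders are both adjacent to $xy$. Two elements of $A$ of the same prime order commute with a common element of another prime order. This proves Part 1.

In Part 2, an element $y$ with $x\in\langle y\rangle$ centralizes $x$, so it is an $r$-element. Hence $x$ is a power of each non-trivial power of $y$. It is also a power of each root of $y$, so the given set is closed under adjacency.

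Part 3 holds because the primes dividing an element order form a clique of the prime graph, and the orders of adjacent elements have a common prime divisor.
\end{proof}

\subsection{The main component}
For the rest of this section let $G$ be admissible. A \emph{fundamental subgroup} of $\hG$ is a conjugate of the group $\spl_2(q)$ generated by two opposite long root subgroups. In the linear, unitary and symplectic cases, these are the natural subgroups $\spl_2(q)$ acting on $2$-dimensional summands of $V$. In the orthogonal case they are the two factors $\spl_2(q)$ of the groups $\Omega(W)$, where $W\leq V$ is a $4$-space of plus type. Fundamental subgroups meet $Z$ trivially, so we also view them as subgroups of $G$.

\begin{lem}\label{lem:main_component}
There is a component $\Psi$ of $\pow(G)$ that contains $A^\#$ for every fundamental subgroup $A$.
\end{lem}
\begin{proof}
Let $A$ be a fundamental subgroup and let $x,y\in A$ have prime order. If $q\geq4$, then $A$ commutes with another fundamental subgroup $B$. Since $|B|$ has at least three prime divisors, $B$ has an element of prime order different from $|x|$ and $|y|$. By Lemma~\ref{lem:basic}, $x$ and $y$ lie in the same component.

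If $q\leq3$, then the dimension is large enough to give pairwise commuting fundamental subgroups $A$, $B$ and $C$. When $|x|=|y|$ we argue as before. Otherwise choose $b\in B$ of order $|y|$ and $c\in C$ of order $|x|$, and apply Lemma~\ref{lem:basic} along the sequence $x,b,c,y$.

Thus $A^\#$ lies in one component $\Psi$. We may take $A$ to belong to the highest root. It then contains a non-trivial central element of each of two opposite Sylow $p$-subgroups $U$ and $U^-$. Conjugation permutes the components, so $U$ and $U^-$ stabilize $\Psi$. As they generate $G$, the component $\Psi$ contains all conjugates of $A^\#$.
\end{proof}

\begin{dfn}
We call $\Psi$ the \emph{main component}. An element of $\hG$ is \emph{good} if its image in $G$ lies in $\Psi$.
\end{dfn}

\begin{lem}\label{lem:good}
An element $g\in\hG\setminus Z$ is good in each of the following cases.
\begin{enumerate}
\item It centralizes a subgroup $H\leq\hG$ such that $|H|$ has two distinct prime divisors and all elements of $H^\#$ are good. This applies if $H$ is a fundamental subgroup.
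\item The group is linear or unitary, and $g$ preserves a decomposition $V=W\oplus W'$ (orthogonal if $\eps=-$) with $\dim W\geq2$ and acts as a scalar on $W$.
\item The group is symplectic, and $g$ fixes pointwise a non-zero non-degenerate subspace.
\item The group is orthogonal, and $g$ fixes pointwise a non-degenerate subspace $W$, where either $W$ has Witt index at least $2$, or $\dim W\geq3$ and $n\geq9$.
\end{enumerate}
\end{lem}
\begin{proof}
In Part 1, choose a prime $r$ dividing the order of $gZ$ and an element $h\in H$ of prime order different from $r$. Then $gZ$ and $hZ$ lie in the same component by Lemma~\ref{lem:basic}.

In Parts 2 and 3, and in Part 4 when $W$ has Witt index at least $2$, the element $g$ centralizes a fundamental subgroup. The condition on the Witt index holds whenever $\dim W\geq5$.

Finally let $\dim W\in\{3,4\}$ and $n\geq9$. Then $\dim W^\perp\geq5$, so all elements of $\Omega(W)^\#$ are good. The group $\Omega(W)$ has a section $\psl_2(q)$ and commutes with $g$, so Part 1 applies.
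\end{proof}

\subsection{Reduction to tori}

\begin{lem}\label{lem:reduction}
Assume that every non-trivial torus of $G$ meets $\Psi$. Let $x\in G$ have prime order $r$.
\begin{enumerate}
\item If $x$ is not isolated, then $x\in\Psi$.
\item If $x$ is isolated and $r\neq p$, then its preimages in $\hG$ are regular, and every torus containing $x$ is a non-cyclic $r$-group.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with Part 1. If $r=p$, then $x$ commutes with an element of another prime order, which is not isolated either. So it suffices to treat $r\neq p$. Suppose that $x$ commutes with an element $y$ of prime order different from $p$ and $r$. Then $xy$ lies in a torus $T$. By Lemma~\ref{lem:basic} and the assumption we have $T^\#\subseteq\Psi$, so $x\in\Psi$.

Otherwise $C_G(x)$ is a $\{p,r\}$-group of order divisible by $p$, and it is solvable by Burnside's theorem. By (F1), a preimage $\hx$ of $x$ is not regular, and $C_G(x)$ has a section $\psl_2(q^a)$. Hence $q\leq3$ and $\{p,r\}=\{2,3\}$. In particular $G$ is classical.

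If $G$ is linear or unitary, then the centralizer of $\hx$ in $\gl_n^\eps(q)$ has a direct factor $\gl_a^{\eps^k}(q^k)$ with $a\geq2$. Solvability forces $k=1$. Thus $\hx$ is a scalar on a summand of dimension $a$, and it is good by Lemma~\ref{lem:good}.

If $G$ is symplectic or orthogonal, then $n\geq12$. For $q=2$ we have $\hx^3=1$. Its centralizer in the isometry group is the product of some $\gu_a(2)$ and the isometry group of a space of dimension $n-2a$, where $a\geq4$ or $n-2a\geq6$. For $q=3$ we have $\hx^2=\pm1$. Then $\hx$ has a non-degenerate eigenspace of dimension at least $6$, or its centralizer is $\gu_{n/2}(3)$. In all these cases $C_G(x)$ is not solvable, a contradiction.

In Part 2, regularity follows from (F1). A torus $T$ containing $x$ lies in $C_G(x)$, so it is an $r$-group. If $T$ were cyclic, then $x$ would be a power of an element of $T\cap\Psi$, and so $x\in\Psi$. This contradicts Part 2 of Lemma~\ref{lem:basic}, because $\Psi$ contains elements of order $p$.
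\end{proof}

\section{Simple groups with connected proper power graph}

For each family of admissible groups we first verify the assumption of Lemma~\ref{lem:reduction} and then decide when isolated elements exist.

\subsection{Linear \& unitary groups}
In this subsection $G=\psl_n^\eps(q)$ is admissible.

\begin{lem}\label{lem:linear_tori}
Every non-trivial torus $T$ of $G$ meets $\Psi$.
\end{lem}
\begin{proof}
We use the notation of (F2), with $n_1\geq\dots\geq n_s$, and put $l:=n_1$.

\paragraph{Case $l\leq n-2$:} If $b_l>1$, then the non-trivial elements of $C_1\cap\hG$ are good by Lemma~\ref{lem:good}. If $b_l=1$, then $l=1$ or $(q,\eps,l)=(2,-,2)$. In this situation the determinant maps each $C_i$ isomorphically onto the group of order $q-\eps$, and $q-\eps>1$ since $T\neq1$. So $C_1\times C_2$ has a non-trivial element of determinant $1$. This element is the identity on a summand of dimension at least $n-2l\geq2$, and it is good.

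\paragraph{Case $l=n-1$, where $q-\eps$ does not divide $n$:} Choose $\lambda$ with $\lambda^{q-\eps}=1$ and $\lambda^n\neq1$. The element of $\hT$ acting as $\lambda$ on $V_1$ and as $\lambda^{1-n}$ on $V_2$ is not a scalar, so it is good.

\paragraph{The remaining case:} Now $l\in\{n-1,n\}$, and $l$ is composite because $G$ is admissible. For a divisor $k$ of $l$, let $D_k$ be the intersection of $\hG$ with the subgroup of $C_1$ of order $q^k-\eps^k$. Its order is a multiple of $b_k$. We claim that
\begin{equation}\label{eq:noncentral}
D_k\not\leq Z\quad\text{for } k\geq2,\text{ unless }\eps=-\text{ and }(q,k)\in\{(2,2),(3,2),(2,3)\}.
\end{equation}
Indeed, $|Z|$ divides $q-\eps$. Outside the listed cases, $b_k>q-\eps$ for $k\geq3$, and $b_2=q+\eps$ does not divide $q-\eps$.

If $k\geq2$ and $l/k\geq3$, then $D_k$ centralizes a group $\spl_2(q^k)$ that is the identity on a summand of dimension $n-2k\geq2$. By Parts 2 and 1 of Lemma~\ref{lem:good}, every element of $D_k\setminus Z$ is then good.

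For odd $l$, let $k$ be its largest proper divisor. Then~\eqref{eq:noncentral} finishes the proof unless $(q,\eps,l)=(2,-,9)$. In that case the determinants of the central elements of $\gu_3(8)$ are cubes in a group of order $3$. So $|D_3|=9>|Z|$, and we are again done. For even $l\geq6$ we can take $k=2$, unless $\eps=-$ and $q\leq3$.

We are left with $l=2k$, where either $k=2$, or $k\geq3$, $\eps=-$ and $q\leq3$. If $k=2$, then $n=4$ and $q\geq4$. If $q=2$, then $k\geq4$. Hence $D_k\not\leq Z$ by~\eqref{eq:noncentral}. The group $D_k$ is central in $\gl_2^{\eps^k}(q^k)$, so its image also lies in a torus $T'$ with summands of dimensions $(k,k)$ or $(k,k,1)$. By the first case $T'$ meets $\Psi$, and
\[
|T'|=b_k^2\,(q-\eps)^{1+n-l}/d.
\]
It suffices to show that $|T'|$ has two prime divisors, since then $T'^{\#}\subseteq\Psi$.

Let $k=2$, so that $|T'|=(q+\eps)^2(q-\eps)/d$ and $q-\eps$ does not divide $4$. An odd prime divisor of $q-\eps$ divides $|T'|$ but not $q+\eps$, which gives the claim. If there is no such prime, then $8$ divides $q-\eps$, and $q+\eps$ is twice an odd number greater than $1$.

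Let $k\geq3$. Then $q+1\in\{3,4\}$ is a power of a prime $t$, and $b_k$ has a prime divisor other than $t$ by Lemma~\ref{lem:numbers}. If $l=n-1$ or $d<q+1$, then $t$ divides $|T'|$. Otherwise $q+1$ divides $2k$, so $t$ divides $k$. Since $b_k\equiv\pm k\pmod{q+1}$, the prime $t$ again divides $|T'|$.
\end{proof}

\begin{lem}\label{lem:linear_isolated}
The group $G$ has an isolated element if and only if one of the following holds.
\begin{enumerate}
\item $n\leq p$, or $G=\psl_{2p-2}(p)$.
\item $q-\eps$ is a prime greater than $n$.
\item $n=2k$ is divisible by $q-\eps$, and $b_k$ is a power of a prime greater than $n$.
\item $(q,\eps)=(2,+)$, and $2^k-1$ is a prime greater than $n$ for a divisor $k$ of $n$ or of $n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
We show that Part 1 accounts for the isolated elements of order $p$, and the other parts for the semisimple ones.

\paragraph{Unipotent elements:} A non-trivial unipotent element $u$ has order $p$ exactly when its Jordan blocks have size at most $p$. If $u$ has $a_i$ blocks of size $i$, then its centralizer in $\gl_n^\eps(q)$ is a split extension of a $p$-group by $\prod_i\gl^\eps_{a_i}(q)$~\cite[Theorem 7.1]{ls}. A repeated block size gives a subgroup $\spl_2(q)$, and then $u$ is not isolated.

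Suppose the block sizes $\lambda_1,\dots,\lambda_s$ are distinct. On the complement the determinant is $(t_1,\dots,t_s)\mapsto\prod_i t_i^{\lambda_i}$. Hence the $p'$-part of $|C_G(u)|$ is
\[
(q-\eps)^{s-1}\gcd(q-\eps,\lambda_1,\dots,\lambda_s)/d.
\]
This equals $1$ for a single block, which has order $p$ exactly when $n\leq p$. It also equals $1$ for the block sizes $(p,p-2)$ in $\psl_{2p-2}(p)$.

Conversely, let $u$ be isolated with $n>p$. Then $s\geq2$, and $p$ is odd because $n\geq4$. So $q-\eps>1$, and the formula forces $s=2$ and $d=q-\eps$. From $q-\eps\leq n\leq2p-1$ we get $q=p$. Thus $n=2p-2$ if $\eps=+$, and $n=p+1$ if $\eps=-$. The group $\psu_{p+1}(p)$ is not admissible.

\paragraph{Semisimple elements:} Let $x$ be isolated of order $r\neq p$. By Lemma~\ref{lem:reduction}, a preimage $\hx$ has $n$ distinct eigenvalues. As $\hx^r$ is a scalar and $n$ is composite, we have $r>n$. So $r$ does not divide $d$, and we may assume that $\hx$ has order $r$. Let $k$ be the order of $\eps q$ modulo $r$.

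If $k=1$, then $|C_G(x)|=(q-\eps)^{n-1}/d$. So $q-\eps$ is a power of $r\geq5$. Hence $q$ is even, and $q-\eps=r$ by Lemma~\ref{lem:numbers}. This is Part 2.

If $k>1$, then $n=jk+f$, where $f\leq1$ is the dimension of the fixed space of $\hx$. The other eigenvalues form $j$ orbits under $\lambda\mapsto\lambda^{\eps q}$. The centralizer of $x$ is a torus of order
\begin{equation}\label{eq:linear_centralizer}
b_k^{\,j}(q-\eps)^{j+f-1}/d.
\end{equation}
It is cyclic for $j=1$, so Lemma~\ref{lem:reduction} gives $j\geq2$. As $r$ does not divide $q-\eps$, we find that $b_k$ is a power of $r$ and $(q-\eps)^{j+f-1}=d$. So either $j=2$, $f=0$ and $d=q-\eps$, which is Part 3, or $q-\eps=1$. The latter gives Part 4 by Lemma~\ref{lem:numbers}.

For the converse, let $r$ be the prime in Part 2, 3 or 4. In Part 2, take a diagonal element whose entries are distinct $r$-th roots of unity, and rescale it to have determinant $1$. Its centralizer in $G$ has order $r^{n-1}$.

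In Part 4, the order of $2$ modulo $r$ is $k$. In Part 3, the order of $\eps q$ modulo $r$ divides $k$, and it is not $1$ because $r>q-\eps$. It therefore equals $k$ if $k$ is prime. For composite $k$ the same follows from Lemma~\ref{lem:numbers}, as $2^6-1$ is not a prime power. In both parts $r>n$, so we can choose $\lfloor n/k\rfloor$ distinct orbits of primitive $r$-th roots of unity as eigenvalues. The resulting element has determinant $1$ because $r$ does not divide $q-\eps$, and it is isolated by~\eqref{eq:linear_centralizer}.
\end{proof}

\subsection{Symplectic \& orthogonal groups}
In this subsection $G$ is an admissible group $\psp_{2m}(q)$, $\Omega_{2m+1}(q)$ or $\pom^\eta_{2m}(q)$.

\begin{lem}\label{lem:forms_tori}
Every non-trivial torus $T$ of $G$ meets $\Psi$.
\end{lem}
\begin{proof}
We use the notation of (F3), with $m_1\leq\dots\leq m_s$.

\paragraph{Symplectic groups:} If $s\geq2$, then some $C_i$ is non-trivial, and its non-trivial elements are good by Lemma~\ref{lem:good}. If $s=1$, write $m=jk$ with $j$ an odd prime. Admissibility gives $q\geq4$ or $k\geq2$. So the subgroup of $C_1$ of order $q^k-\delta_1\geq3$ is not contained in $Z$. It centralizes a group $\spl_2(q^k)$ that fixes pointwise a non-degenerate subspace of dimension $2k(j-2)>0$. Parts 3 and 1 of Lemma~\ref{lem:good} now give a good element of $\hT$.

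\paragraph{Orthogonal groups, first step:} Put $T_i:=C_i\cap\hG$. This group is trivial only if $q\leq3$ and $V_i$ is a hyperbolic plane. We show that $\hT$ has a good element, except possibly when
\begin{equation}\label{eq:large_summand}
s=1,\qquad\text{or}\qquad q\leq3,\ n=2m,\ s=2\text{ and $V_1$ is a hyperbolic plane}.
\end{equation}

Let $q\geq4$ and $s\geq2$. Then $T_1\neq1$ fixes $V_1^\perp$ pointwise, and $\dim V_1^\perp\geq n/2$. For $n=7$ this dimension is $5$. So Part 4 of Lemma~\ref{lem:good} applies, unless $n=8$ and both $V_1$ and $V_2$ are $4$-spaces of minus type. In that case $T_1$ has order $(q^2+1)/e$ and commutes with a subgroup $\Omega_2^-(q)$ of $\Omega(V_2)$. The latter has order $(q+1)/e>1$, which is coprime to $|T_1|$. Its non-trivial elements fix a non-degenerate $6$-space pointwise, so they are good. By Lemma~\ref{lem:basic} the elements of $T_1^\#$ are good as well.

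Let $q\leq3$, so that $n\geq12$. By Lemma~\ref{lem:good} we may assume that every $V_i$ with $i\geq1$ and $\dim V_i\leq n-3$ is a hyperbolic plane. If $\dim V_s\geq n-2$, then~\eqref{eq:large_summand} holds. Otherwise $V_1,\dots,V_s$ are all hyperbolic planes, and $T\neq1$ forces $q=3$. The element acting as $-1$ on $V_1\perp V_2$ and trivially on the orthogonal complement then lies in $\hT$ and is good.

\paragraph{Orthogonal groups, second step:} Assume~\eqref{eq:large_summand}, and put $l:=m_s$ and $\delta:=\delta_s$. If $n$ is even, then $\delta=\eta$. Suppose that $l=jk$ with $j\geq3$, where $j$ is odd if $\delta=-$. Let $D\leq C_s$ have order $q^k-\delta$. Then $D$ centralizes the group $\spl_2(q^k)$ from (F3). For $k=1$ this is a fundamental subgroup. For $k\geq2$ we have $n\geq12$, and the group fixes pointwise a non-degenerate subspace of dimension $n-4k\geq4$. By Lemma~\ref{lem:good}, all non-scalar elements of $D\cap\hG$ are good.

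It remains to choose $k$ so that such an element exists. The $(q^k-\delta)/e$ squares in $D$ lie in $\hG$, so it is enough that $(q^k-\delta)/e\geq3$. When $n>2l$, any non-trivial square will do.

If $\delta=-$, then $l$ is not a power of $2$ by admissibility, and we take for $j$ an odd prime divisor of $l$. Then $(q^k+1)/e\geq3$ unless $q^k=3$. In this last case $l$ is prime while $m$ is composite. So $n>2l$, and $D$ has a non-trivial square.

If $\delta=+$ and $l\geq6$ is composite, take for $k$ the smallest prime divisor of $l$. Then $j\geq3$ and $(q^k-1)/e\geq3$. By admissibility this covers $q\leq3$, and also $q=5$ with $n$ even and $n>8$. In the other cases with $\delta=+$ take $k=1$. We have $(q-1)/e\geq3$ unless $q=5$. For $q=5$ and $n$ odd, the non-trivial square of $D$ will do. For $q=5$ and $n=8$, the group $D$ of order $4$ lies in $\spl_4(5)\leq\hG$.
\end{proof}

\begin{lem}\label{lem:forms_unipotent}
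The groups $\psp_{2m}(q)$ and $\Omega_{2m+1}(q)$ have an isolated element of order $p$ if and only if $p>2m$. The group $\pom^\eta_{2m}(q)$ has one if and only if $p>m$.
\end{lem}
\begin{proof}
For $p=2$, the centralizers of involutions are described in~\cite[Sections 7 and 8]{as}. Since $m\geq3$, and $m\geq4$ in the orthogonal case, each of them has a section $\spl_2(q)$. So no involution is isolated.

Let $p$ be odd and let $u$ have $a_i$ Jordan blocks of size $i$. By~\cite[Theorem 7.1]{ls}, the centralizer of $u$ in the isometry group of $V$ is a split extension of a $p$-group by $R=\prod_iR_i$. Here $R_i$ is an orthogonal group of dimension $a_i$ if $i$ is even and $V$ is symplectic, or if $i$ is odd and $V$ is orthogonal. Otherwise $R_i=\Sp_{a_i}(q)$.

Suppose that $u$ is isolated. A non-trivial symplectic factor, or an orthogonal factor of dimension at least $3$, would give a section $\psl_2(q)$ of $C_G(u)$. So all non-trivial factors are of the form $\mathrm{O}_1(q)$ or $\mathrm{O}_2^\pm(q)$. Thus $R$ is a $p'$-group of order at least $2^s$, where $s$ is the number of blocks, and $R\cap\hG\leq Z$. In the orthogonal case $\hG$ has index $4$ in the isometry group, and $s\equiv n\pmod 2$ because all blocks have odd size.

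In the symplectic case we get $|R|\leq2$, and in the odd-dimensional orthogonal case $|R|\leq4$. In both cases $s=1$. Conversely, a single block has $R=\{\pm1\}$, and it has order $p$ exactly when $p>2m$.

In the even-dimensional orthogonal case we get $|R|\leq8$. So $s=2$, and hence $p\geq m$. If $p=m$, then both blocks have size $p$ and $R=\mathrm{O}^\eta_2(q)$. Then $q-\eta\leq4$ forces $G=\pom_{10}^+(5)$, which is not admissible. Conversely, let $p>m$. Take block sizes $(m+1,m-1)$ if $m$ is even and $(m+2,m-2)$ if $m$ is odd. Both types $\eta$ occur, since the form on one block can be rescaled. Such an element has order $p$. It is isolated because $R$ has order $4$ and its elements of determinant $1$ are $\pm1$.
\end{proof}

\begin{lem}\label{lem:forms_semisimple}
The group $G$ has an isolated semisimple element if and only if one of the following holds for some positive integers $j,k$ and some sign $\delta$.
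\begin{enumerate}
\item $G=\psp_{2m}(q)$, $m=jk$, and $q^k-\delta$ is a prime greater than $2m$.
\item $G=\pom^\eta_{2m}(q)$, $\delta^j=\eta$, and $q^k-\delta$ is a prime greater than $2m-2$, where either $m=jk$, or $q=2$ and $m-1=jk$.
\item $G=\pom^+_{2m}(q)$ with $q$ odd, $m=2k$, and $(q^k-\delta)/2$ is a power of a prime greater than $2m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be isolated of order $r\neq p$. By Lemma~\ref{lem:reduction}, a preimage $\hx$ is regular. Its $m\geq3$ pairs of eigenvalues $\{\lambda_i,\lambda_i^{-1}\}$ are therefore distinct, which rules out $\hx^2=\pm1$. So $r$ is odd, and we may assume that $\hx$ has order $r$.

We first describe the regular elements of odd prime order $r$. Their eigenvalues other than $1$ are simple. The dimension $f$ of their fixed space is $0$ in the symplectic case, $1$ if $n$ is odd, and $0$ or $2$ otherwise. Let $k\geq1$ be minimal such that $q^k\equiv\delta\pmod r$ for a sign $\delta$. The maps $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$ together have orbits of length $2k$ on the primitive $r$-th roots of unity. The eigenvalues other than $1$ form $j$ of these orbits, so
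\[
n-f=2jk\leq r-1.
\]
The centralizer in $G$ is a torus $T$ with $j$ summands of dimension $2k$ and sign $\delta$. If $f=2$, it has one further summand, of dimension $2$ and some sign $\delta'$. Conversely, such an element exists for any data of this kind, provided that for $\pom^\eta_{2m}(q)$ the product of the signs is $\eta$. For our isolated element, $T$ is a non-cyclic $r$-group by Lemma~\ref{lem:reduction}, and $r\geq7$.

\paragraph{Case $q$ even:} Here $T=C_1\times\dots\times C_s$, so $q^k-\delta=r$ by Lemma~\ref{lem:numbers}. If $f=0$, we obtain Part 1 or Part 2. If $f=2$, then $q-\delta'$ is $1$ or is divisible by $r$. In the first case $q=2$ and $\delta'=+$, which is Part 2 with $m-1=jk$. In the second case $k=1$ and $\delta'=\delta$, so $\eta=\delta^m$, which is Part 2 again.

Conversely, let $r=q^k-\delta$ be as in Part 1 or 2. Then $q$ is even, and $k$ is minimal because $r\geq7$ exceeds $q^i+1$ for $i<k$. If $m=jk$ and $r>2m$, take $f=0$. If $m=jk$ and $r=2m-1$, then $k$ divides both $m$ and $m-1$. So $k=1$, and we take $f=2$ and $\delta'=\delta$. If $q=2$ and $m-1=jk$, take $f=2$ and $\delta'=+$. In each case $T$ is an $r$-group.

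\paragraph{Case $q$ odd:} All $s$ cyclic groups $C_i$ have even order, and $s\geq2$ since $T$ is not cyclic. For symplectic groups and for odd $n$ we have $|T|=\frac12\prod_i|C_i|$, which is even. So $G=\pom^\eta_{2m}(q)$. Now $\prod_i|C_i|$ divides $4|T|$, and therefore $s=2$. If $f=2$, then $k=m-1>1$, so $r$ does not divide $q-\delta'$ and $T$ is cyclic. Hence $f=0$ and $j=2$. This gives $m=2k$, $\eta=+$ and $|Z|=2$, so $|T|=(q^k-\delta)^2/4$. We obtain Part 3.

Conversely, assume Part 3 with prime $r$. If $\delta=-$, then $q$ has order $2k$ modulo $r$ by Lemma~\ref{lem:numbers}. If $\delta=+$, then $k$ is odd because $(q^k-1)/2$ is odd, and $q$ has order $k$ modulo $r$ by the same lemma. So $k$ is minimal, and $j=2$, $f=0$ gives an isolated element.
\end{proof}

\subsection{Exceptional groups of Lie type}
In this subsection $G=E_7(q)$ with $q\geq4$. For $\delta=\pm1$ the group $\bG$ has an $F$-stable maximal torus $\bT_\delta$ on which $F$ acts by $t\mapsto t^{\delta q}$, so that $|\bT_\delta^F|=(q-\delta)^7$.

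\begin{lem}\label{lem:e7_tori}
Every torus of $G$ meets $\Psi$.
\end{lem}
\begin{proof}
Let $\bT$ be an $F$-stable maximal torus. On its cocharacter lattice $F$ acts as $qw$, where $w$ has finite order. As the rank is odd, $w$ has an eigenvalue $\delta=\pm1$. An integral eigenvector gives a one-dimensional $F$-stable subtorus $\bS\leq\bT$ with $|\bS^F|=q-\delta$. By the Sylow theorem for tori of Brou\'e and Malle~\cite[Theorem 25.11]{mt}, we may conjugate in $\hG$ and assume $\bS\leq\bT_\delta$.

If $\bT\neq\bT_\delta$, then the connected reductive group $C_{\bG}(\bS)$ is not a torus. So some root $\alpha$ of $\bT_\delta$ is trivial on $\bS$. If $\bT=\bT_\delta$, we can choose $\bS$ in the kernel of a root $\alpha$ from the start.

The root subgroups for $\pm\alpha$ generate an $F$-stable subgroup of type $A_1$ that centralizes $\bS$. Its normalizer is the connected group $A_1D_6$. By the Lang--Steinberg theorem its fixed points under $F$ therefore form a fundamental subgroup. Since $|\bS^F|\geq3>|Z|$, Lemma~\ref{lem:good} gives a good element of $\bS^F$.
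\end{proof}

\begin{lem}\label{lem:e7_isolated}
The group $G$ has an isolated element if and only if $p\geq13$, or one of $q-1$ and $q+1$ is a prime greater than $17$.
\end{lem}
\begin{proof}
Again we treat the two kinds of elements separately.

\paragraph{Unipotent elements:} Let $u\in\hG$ have order $p$. If $C_{\bG}(u)^\circ$ is not unipotent, then it contains a non-trivial $F$-stable torus. This torus has at least $q-1>|Z|$ fixed points, so $u$ is not isolated. We may thus assume that $u$ is distinguished.

We use the following known data~\cite{lawther,ls,testerman}. The distinguished classes are $E_7$ and $E_7(a_1),\dots,E_7(a_5)$. Their elements have order $p$ exactly when $p$ is greater than $17,13,11,9,7,5$, respectively. For $p\geq5$, the component groups of their centralizers in the adjoint group are $1,1,1,\sym(2),\sym(2),\sym(3)$. In the last three cases, an involution of the adjoint group that commutes with $u$ has connected centralizer of type $A_1D_6$~\cite{sommers,ms}.

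For $p\geq13$, an $F$-fixed element of the class $E_7(a_2)$ is therefore isolated. For $p\leq11$ we are left with the last three classes and $p\in\{7,11\}$. Every automorphism of $\sym(2)$ or $\sym(3)$ fixes a non-trivial element. By the Lang--Steinberg theorem, $u$ commutes with an element $t$ of order $2$ or $3$ in the finite adjoint group. The group $G$ has index $2$ there, so $t\in G$ if $t$ has order $3$. If $t$ is an involution, then it generates the center of the $F$-stable factor $A_1$ of its centralizer. It then lies in a subgroup $\spl_2(q)$ of $G$. So $u$ is not isolated.

\paragraph{Semisimple elements:} Let $x$ be isolated of order $r\neq p$. Since $x$ is regular, it defines a homomorphism from the root lattice to $\mathbb{Z}/r\mathbb{Z}$ that is non-zero on every root. By a theorem of Kostant~\cite{kostant}, this forces $r$ to be at least the Coxeter number $18$.

A torus $T$ containing $x$ is an $r$-group, and $e|T|$ is a product of cyclotomic values $\Phi_i(q)\geq3$ with $i\leq18$. As the rank is odd, one factor is $q-\delta$ for a sign $\delta$. Each factor is divisible by $r$. Since $r>18$, the prime $r$ divides $\Phi_i(q)$ for only one $i\leq18$. So $e|T|=(q-\delta)^7$. Hence $q$ is even, and $q-\delta=r$ by Lemma~\ref{lem:numbers}.

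Conversely, let $r=q-\delta$ be a prime greater than $17$. Then $Z=1$, and $\bT_\delta^F$ consists of all elements of $\bT_\delta$ of order dividing $r$. Choose one on which all simple roots take the same primitive $r$-th root of unity as their value. It is regular because the highest root has height $17$. So its centralizer in $G$ has order $r^7$.
\end{proof}

\subsection{Alternating groups \& proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The group is admissible by Theorem~\ref{thm:wk}. By Lemmas~\ref{lem:linear_tori}, \ref{lem:forms_tori} and~\ref{lem:e7_tori}, the assumption of Lemma~\ref{lem:reduction} holds. So $\Psi$ contains all non-isolated elements of prime order. Every other component contains an element of prime order, which must be isolated, and Lemma~\ref{lem:basic} describes that component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
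Both conditions are necessary by Lemma~\ref{lem:basic}. Assume that they hold. Then $G$ is admissible or alternating, and in the first case Theorem~\ref{thm:components} applies.

By~\cite[Corollary C]{bis}, for $n\geq5$ the graph $\pow(\alt(n))$ is connected exactly under the condition in Part 1 of Theorem~\ref{thm:main}. If that condition fails, then $n\in\{r,r+1,r+2,2r,2r+1\}$ for an odd prime $r$. In the first three cases an $r$-cycle generates its own centralizer in $\alt(n)$. In the last two, a product of two disjoint $r$-cycles has a centralizer of order $r^2$, because the involutions that centralize it and exchange the two cycles are odd. Either way there is an isolated element, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Alternating groups are covered by~\cite[Corollary C]{bis}. By Theorems~\ref{thm:criterion} and~\ref{thm:wk}, the other groups with connected proper power graph are the admissible groups without isolated elements. Lemma~\ref{lem:linear_isolated} now gives Part 2, Lemmas~\ref{lem:forms_unipotent} and~\ref{lem:forms_semisimple} give Parts 3 and 4, and Lemma~\ref{lem:e7_isolated} gives Part 5.
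\end{proof}

\section{Beyond simple groups: the scope of the criterion}

The criterion of Theorem~\ref{thm:criterion} is elementary for groups with non-trivial center whose order is not a prime power (compare~\cite{cj}). This gives the following extension.

\begin{cor}
A finite quasisimple group has a connected proper power graph if and only if its prime graph is connected and it has no isolated element.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:criterion}, we only need to prove sufficiency when there is a central element $z$ of prime order $r$. Every element of prime order different from $r$ lies in the component of $z$. A non-isolated element of order $r$ commutes with such an element, so it lies in that component too.
\end{proof}

The criterion does not hold for all finite groups. Let $G=\mathbb{F}_5^2\rtimes\mathrm{O}_2^-(5)$, where the complement is dihedral of order $12$. Every non-zero vector is fixed by a reflection, every reflection fixes a non-zero vector, and the rotations form a cyclic group $C$ of order $6$. So the prime graph is connected and there is no isolated element. However, the non-trivial rotations fix no non-zero vector, so their centralizers lie in the complement. Every cyclic subgroup that meets $C^\#$ is thus contained in $C$, and $C^\#$ is a component of $\pow(G)$.

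\end{document}
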